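\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\wto}{\xrightarrow{\text{weakly}}}

\title[An elementary atomic physical measure]{An elementary construction of an
atomic physical measure for random circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goverse and Kleptsyn showed that a random dynamical system of smooth, locally
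invertible circle maps with no common invariant measure can have a purely atomic
physical measure. We give a short proof of their theorem. Our system consists of a
covering of degree two and a diffeomorphism, and its infinitely many atoms and
their weights are explicit. Apart from the strong Markov property, the only
probabilistic tool is the ergodic theorem for countable Markov chains.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and statement of the main result}

If finitely many homeomorphisms have no common finite invariant set, then the
stationary measures of their random compositions have no atoms, since the heaviest
atoms would form such a set. Hille, Horbacz, Oppelmayer and Szarek~\cite{HHOS}
carried this argument over to interval maps that are injective on average, in the
sense of~\cite{BOS}. For diffeomorphisms of a closed manifold with no common
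invariant measure, Gorodetski, Kleptsyn and Monakov~\cite{GKM} proved much more:
every stationary measure is H\"older regular.

Recently, Goverse and Kleptsyn~\cite{GK} found that local invertibility is not
enough for either conclusion. This note gives a simpler proof of their main
theorem~\cite[Theorem~1.1]{GK}, in the sharper two-map form
of~\cite[Remark~1.2]{GK}.

\begin{theorem}[Main result]\label{thm:main}
There exist $C^\infty$ maps $f,g$ of the circle $\Sc=\R/\Z$ with positive
derivatives, $f$ of degree~$2$ and $g$ a diffeomorphism, and a stationary
probability measure
\[
\nu=\tfrac34 f_*\nu+\tfrac14 g_*\nu
\]
of the random dynamical system $(f,g;\frac34,\frac14)$, with the following
properties.
\begin{itemize}
\item No probability measure is invariant under both $f$ and $g$.
\item The measure $\nu$ is purely atomic, with a countably infinite set of atoms.
\item The measure $\nu$ is physical: for Lebesgue-a.e.\ $x_0\in\Sc$, the random
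trajectory $(x_n)$ of $x_0$ almost surely satisfies
\begin{equation}\label{eq:physical}
\frac1n\sum_{j=0}^{n-1}\delta_{x_j}\wto\nu,\qquad n\to\infty.
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Further discussion: earlier constructions}

The guiding idea comes from~\cite{GK}: one combines a map of degree two with its
inverse branches, favours the forward direction, and finds the atoms among the
preimages of a fixed point. There the maps belong to a Thompson semigroup, and the
stationary measure comes from a Foster--Lyapunov condition. The maps are then
smoothed by the method of Ghys and Sergiescu~\cite{GS}, which makes the fixed point
parabolic. As a result, typical orbits of the degree-two map approach this point
only statistically. The proof of~\eqref{eq:physical} in~\cite{GK} therefore needs
Thaler's results on indifferent fixed points~\cite{Thaler}, exponential tail
estimates and a large deviation inequality for martingales.

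We make two changes. The fixed point is taken to be \emph{attracting}, so that
typical orbits really converge to it. Also, $g$ is required to be an inverse branch
of $f^2$ only on one arc; on the remaining arc, which lies in the basin of the
fixed point, it is arbitrary. Smoothness then costs nothing, and none of the tools
just listed is needed.

Two more ingredients are borrowed. Circle coverings with an attracting fixed point
whose basin is the complement of a Cantor set are classical; see
Hirsch~\cite{Hirsch}. Geometric stationary weights on a tree of inverse branches
occur in the work of Brofferio, Oppelmayer and Szarek~\cite[Section~4.2]{BOS} on
piecewise affine interval maps, and in~\cite[Section~4.3]{GK}; see also Homburg and
Kalle~\cite{HK} for closely related systems.

The method of~\cite{GK} gives more than Theorem~\ref{thm:main}: it covers a whole
class of Thompson-like systems, including some with a dense set of atoms. We do not
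reprove these further results.

\subsection{Plan of the paper and sketch of the proof}

Section~\ref{s:prelim} fixes the notation, and Section~\ref{s:example} constructs
the maps and the measure. The example is easiest to read in decimal notation. On
the relevant arcs, $g$ inserts the digits $21$ after the decimal point, while $f$
erases the first digit. The exception is a large arc that $f$ contracts towards the
fixed point $0.5$. Thus the random trajectory of $0.5$ is a stack of digits
followed by a final~$5$, and this Markov chain has an explicit stationary
distribution. In Section~\ref{s:conclusion} we show that a typical trajectory
eventually behaves in the same way, with the final~$5$ replaced by a tail that
converges to it.

\section{Preliminaries}\label{s:prelim}

Throughout, $\omega_0,\omega_1,\dots$ are independent random maps, each equal to
$f$ with probability~$\frac34$ and to $g$ with probability~$\frac14$. The random
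trajectory of $x_0$ is given by $x_{n+1}=\omega_n(x_n)$. We identify $\Sc$ with
$[0,1)$ and write $\Leb$ for the Lebesgue measure.

We use the following textbook result; see~\cite[Theorems~1.7.7 and~1.10.2]{Norris}.

\begin{theorem}[Ergodic theorem]\label{thm:ergodic}
Let $(w_n)$ be an irreducible Markov chain on a countable set~$W$, with a
stationary probability distribution~$m$. Then the chain is recurrent, and for every
initial state and every bounded $\Phi:W\to\R$, almost surely
\[
\frac1n\sum_{j=0}^{n-1}\Phi(w_j)\longrightarrow\sum_{w\in W}m(w)\Phi(w).
\]
\end{theorem}

\section{The maps and the stationary measure}\label{s:example}

\subsection{A smooth example}

Set
\[
c=0.5,\quad I=[0.1,\,0.23],\quad J=[0.3,\,0.9],\quad A=[0,\,0.9],\quad
B=\Sc\setminus A=(0.9,\,1).
\]

\begin{example}\label{ex:maps}
Let $f$ and $g$ be any $C^\infty$ circle maps with positive derivatives, of degrees
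$2$ and $1$ respectively, such that
\[
f(x)=\begin{cases}
10x \bmod 1, & x\in I,\\
(x+c)/2, & x\in J\cup B,
\end{cases}
\qquad\qquad
g(x)=0.21+\frac{x}{100},\quad x\in A;
\]
see Figure~\ref{fig:maps}.
\end{example}

Such maps exist. Indeed, we are asking for a lift of $f$ that takes the values
\[
-1,\ \ 0.3,\ \ 0.4,\ \ 0.75,\ \ 1
\qquad\text{at the points}\qquad
0.1,\ \ 0.23,\ \ 0.3,\ \ 1,\ \ 1.1,
\]
and is affine on $[0.1,0.23]$ and on $[0.3,1]$. These values increase, so the two
gaps can be filled in smoothly with positive derivative. The same applies to the
single gap for~$g$, whose lift takes the values $0.21$, $0.219$, $1.21$ at $0$,
$0.9$, $1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.8]
\draw (0,0) rectangle (1,1);
\draw[dotted] (0,0)--(1,1);
\draw[very thick] (0.1,0)--(0.2,1) (0.2,0)--(0.23,0.3) (0.3,0.4)--(1,0.75);
\draw[dashed] (0,0.75)--(0.1,1) (0.23,0.3)--(0.3,0.4);
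\fill (0.5,0.5) circle (0.013);
\draw (0.1,-0.03)--(0.23,-0.03) node[midway,below]{$I$};
\draw (0.3,-0.03)--(0.89,-0.03) node[midway,below]{$J$};
\draw (0.91,-0.03)--(1,-0.03) node[midway,below]{$B$};
\begin{scope}[shift={(1.3,0)}]
\draw (0,0) rectangle (1,1);
\draw[dotted] (0,0)--(1,1);
\draw[very thick] (0,0.21)--(0.9,0.219);
\draw[dashed] (0.9,0.219)--(0.979,1) (0.979,0)--(1,0.21);
\draw (0,-0.03)--(0.89,-0.03) node[midway,below]{$A$};
\draw (0.91,-0.03)--(1,-0.03) node[midway,below]{$B$};
\end{scope}
\end{tikzpicture}
\caption{The maps $f$ (left) and $g$ (right). The dashed pieces stand for arbitrary
smooth interpolations with positive derivative.}
\label{fig:maps}
\end{figure}

Put $h=f\circ g$. Since $g(A)=[0.21,\,0.219]\subset I$, we have $h(x)=0.1+x/10$
on~$A$, and so $h(A)=[0.1,\,0.19]\subset I$. Thus $g$ and $h$ contract $A$ onto two
disjoint subintervals of~$A$. We also have
\begin{equation}\label{eq:relations}
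f\circ h=\id\ \text{ on } A,\qquad\qquad f(J\cup B)\subset J.
\end{equation}

\begin{lemma}\label{l:nocommon}
No probability measure is invariant under both $f$ and $g$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ is such a measure. By~\eqref{eq:relations},
$\mu(J)=\mu(f^{-1}(J))\ge\mu(J)+\mu(B)$, so $\mu(A)=1$. As $\mu$ is invariant under
$g$ and $h$, both of the disjoint sets $g(A)$ and $h(A)$ have measure~$1$, which is
absurd.
\end{proof}

\begin{lemma}\label{l:basin}
The set $K=\bigcap_{k\ge0}f^{-k}(I)$ is Lebesgue-null, and $f^k(x)\to c$ for every
$x\notin K$.
\end{lemma}

\begin{proof}
The map $f$ is two-to-one and has slope $10$ on $I$. Since
$K\subset I\cap f^{-1}(K)$, we get $\Leb(K)\le\frac{2}{10}\Leb(K)$, so $\Leb(K)=0$.
Next, $f$ maps the arc $\Sc\setminus I=(0.23,\,1.1)$ onto $(0.3,\,1)$. Hence the
orbit of any $x\notin K$ enters $J\cup B$, and from then on its distance to $c$ is
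halved at each step.
\end{proof}

\subsection{Random dynamics on words}

Let $W$ be the set of finite words in the letters $g,h$, including the empty
word~$e$, and let $|w|$ be the length of~$w$. We also read a word as a composition,
so that $gh=g\circ h$ and $e=\id$. Every word maps $A$ into $A$ and does not
increase distances there.

Let $f$ and $g$ act on $W$ by the rules
\[
g\cdot v=gv,\qquad f\cdot gv=hv,\qquad f\cdot hv=v,\qquad f\cdot e=e
\qquad (v\in W).
\]
By the definition of $h$ and by~\eqref{eq:relations}, for $y\in A$, $w\in W$ and
$a\in\{f,g\}$ we have
\begin{equation}\label{eq:equivariance}
a(w(y))=(a\cdot w)(y),\qquad\text{unless $a=f$ and $w=e$.}
\end{equation}
Consider the Markov chain on $W$ given by $w_0=e$ and $w_{n+1}=\omega_n\cdot w_n$.

\begin{lemma}\label{l:chain}
The chain $(w_n)$ is irreducible, and $m(w)=3^{-|w|-1}$ is a stationary probability
distribution for it.
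\end{lemma}

\begin{proof}
Repeated application of $f$ erases any word. The move $g$ prefixes the letter $g$,
and $g$ followed by $f$ prefixes the letter $h$. This proves irreducibility. The
total mass of $m$ is $\sum_{l\ge0}2^l\,3^{-l-1}=1$.

Exactly two moves lead to a given word $w$. One is $f$ applied to $hw$, which
brings the mass $\frac34 m(hw)=\frac14 m(w)$. The other is $g$ applied to $v$ if
$w=gv$, it is $f$ applied to $gv$ if $w=hv$, and it is $f$ applied to $e$ if $w=e$.
In each of these three cases it brings the mass $\frac34 m(w)$.
\end{proof}

Now define
\begin{equation}\label{eq:nu}
\nu=\sum_{w\in W}3^{-|w|-1}\,\delta_{w(c)}
=\tfrac13\delta_{0.5}+\tfrac19(\delta_{0.15}+\delta_{0.215})+\cdots.
\end{equation}
Since $f(c)=c$, the identity in~\eqref{eq:equivariance} holds for $y=c$ without
exception. So the map $w\mapsto w(c)$ commutes with both $f$ and $g$, and $\nu$,
being the image of $m$ under this map, is stationary. The points $w(c)$ are
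pairwise distinct: the decimal digits of $w(c)$ are obtained from $w$ by writing
$21$ for $g$ and $1$ for $h$, and appending a~$5$.

\section{Physical measure: concluding the proof}\label{s:conclusion}

\subsection{Convergence of time averages}

Let $k_n$ count the occurrences of the exceptional case
of~\eqref{eq:equivariance}:
\[
k_n=\#\{0\le j<n \mid w_j=e,\ \omega_j=f\}.
\]
By Lemma~\ref{l:chain} and Theorem~\ref{thm:ergodic}, the chain $(w_n)$ is
recurrent. It therefore makes the transition $e\to e$ infinitely often, so
$k_n\to\infty$ almost surely.

\begin{lemma}\label{l:normal}
Let $x_0\in\Sc$ and $n\ge0$. If $f^{k_j}(x_0)\in A$ for all $j<n$, then
\begin{equation}\label{eq:normal}
x_n=w_n\bigl(f^{k_n}(x_0)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose
that~\eqref{eq:normal} holds and that $y=f^{k_n}(x_0)\in A$. If $w_n=e$ and
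$\omega_n=f$, then $x_{n+1}=f(y)$, $w_{n+1}=e$ and $k_{n+1}=k_n+1$. Otherwise
$k_{n+1}=k_n$, and $x_{n+1}=w_{n+1}(y)$ by~\eqref{eq:equivariance}. In both
cases~\eqref{eq:normal} holds for $n+1$.
\end{proof}

Let $X$ be the set of points that no finite composition of $f$ and $g$, including
the identity, sends into~$K$. By definition, $f(X)\cup g(X)\subset X$. There are
countably many compositions, and each is a local diffeomorphism, so it pulls $K$
back to a null set. Hence $\Leb(X)=1$.

\begin{proposition}\label{p:physical}
For every $x_0\in X$, the convergence~\eqref{eq:physical} holds almost surely.
\end{proposition}

\begin{proof}
Let $\rho(x)$ be the probability that~\eqref{eq:physical} fails for the initial
point~$x$, and let $u=\sup_{x\in X}\rho(x)$. Take $x_0\in X$.

\emph{Case 1: the $f$-orbit of $x_0$ stays in $A$.} Then~\eqref{eq:normal} holds
for all $n$. By Lemma~\ref{l:basin}, almost surely
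\[
|x_n-w_n(c)|\le|f^{k_n}(x_0)-c|\longrightarrow0.
\]
Let $\phi$ be a continuous, and thus uniformly continuous, function on $\Sc$.
Theorem~\ref{thm:ergodic}, applied to $\Phi(w)=\phi(w(c))$, gives almost surely
\[
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\phi(x_j)
=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\phi(w_j(c))=\int\phi\,d\nu.
\]
Letting $\phi$ run over a countable dense subset of $C(\Sc)$, we get $\rho(x_0)=0$.
In particular $\rho=0$ on $X\cap J$, because $f(J)\subset J\subset A$.

\emph{Case 2: the $f$-orbit of $x_0$ leaves $A$.} Let $d\ge0$ be the least integer
such that $y=f^d(x_0)\in B$. The stopping time $\tau=\min\{n\mid k_n=d\}$ is almost
surely finite, and $w_\tau=e$. Lemma~\ref{l:normal} applies with $n=\tau$ and gives
$x_\tau=y$. Discarding finitely many points of a trajectory does not
affect~\eqref{eq:physical}, so the strong Markov property yields
\[
\rho(x_0)=\rho(y)=\tfrac34\,\rho(f(y))+\tfrac14\,\rho(g(y)).
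\]
Here $g(y)\in X$, and $f(y)\in X\cap J$ by~\eqref{eq:relations}. Hence
$\rho(x_0)\le u/4$.

The two cases together give $u\le u/4$, that is, $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the maps of Example~\ref{ex:maps}. They have no common invariant measure by
Lemma~\ref{l:nocommon}. The measure~\eqref{eq:nu} is stationary and purely atomic,
with infinitely many atoms. It is physical by Proposition~\ref{p:physical}, since
$\Leb(X)=1$.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}
The same proof works when $f$ is applied with any probability $p\in(\frac23,1)$.
The weights become $m(w)=(1-2r)\,r^{|w|}$ with $r=(1-p)/p$. The two moves in
Lemma~\ref{l:chain} then bring the masses $(1-p)\,m(w)$ and $p\,m(w)$, and the last
inequality in Proposition~\ref{p:physical} reads $u\le(1-p)u$.
\end{remark}

\begin{remark}
No nonempty finite set is even mapped \emph{into} itself by both $f$ and~$g$.
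By~\eqref{eq:relations}, such a set would contain a point of $A$. This point would
have finite orbits under the injective contractions $g|_A$ and $h|_A$, so it would
be fixed by both. That is impossible, as $g(A)\cap h(A)=\emptyset$.
\end{remark}

\end{document}
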